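\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{conj}{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathscr O}
\newcommand{\cV}{\mathscr V}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cS}{\mathscr S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Boundaries of Orbital Varieties]{The Boundary of an Orbital Variety in type $A$}
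\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}

\medskip

The closure of a nilpotent orbit is a union of nilpotent orbits. In [A. Melnikov, On varieties in an orbital variety closure in semisimple Lie algebras, arXiv:math/0409445] the corresponding statement for orbital varieties was shown to fail in every simple Lie algebra outside type $A$. It was conjectured to hold in $\mathfrak{sl}(n)$, where it was known for Richardson components and for matrices of square zero.

We disprove this conjecture for all $n\geq 12$. There are counterexamples with three Jordan blocks and counterexamples of cube zero, and in neither case can three be replaced by two. We determine exactly how far a boundary component can fall short of the conjectured dimension, in terms of the codimension of its orbit. For large $n$, all but an exponentially small proportion of orbital varieties are counterexamples, with a shortfall at least linear in $n$. On the other hand we prove the conjecture for the hypersurface orbital varieties, whose equations are the invariant generators studied in [Y. Fittouhi and A. Joseph, Weierstrass sections for parabolic adjoint action in type $A$, arXiv:2001.00447].

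The counterexamples are built from conormal varieties of discriminants. They rest on the fact that, among $2\times 2$ matrices, the discriminant is tangent to the determinant.

\section{Definitions}\label{1}

Varieties are complex and carry their reduced structure. We write $\dim_xZ$ for the largest dimension of an irreducible component of $Z$ through $x$.

\subsection{Orbital Varieties}\label{1.1}

\subsubsection{}\label{1.1.1}

Let $G=GL(n)$ act by conjugation on its Lie algebra $\fg$. Let $B$ be the group of invertible upper triangular matrices and $\fn$ the space of strictly upper triangular ones. For a partition $\lambda$ of $n$, let $\cO_\lambda$ be the nilpotent orbit with Jordan blocks of sizes $\lambda_1\geq\lambda_2\geq\cdots$. Its dimension is $n^2-\sum_j(\lambda^t_j)^2$, where the $\lambda_j^t$ are the heights of the columns of the diagram of $\lambda$.

An \emph{orbital variety} of a nilpotent orbit $\cO$ is an irreducible component of $\cO\cap\fn$. It has dimension $\frac12\dim\cO$ \cite{Sp,St} and is Lagrangian in $\cO$ \cite{J}. For $\cO=\cO_\lambda$ its codimension in $\fn$ is $b(\lambda):=\sum_i(i-1)\lambda_i$.

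\subsubsection{}\label{1.1.2}

We use both standard parametrisations. The Jordan types of the upper left corners of a general element of an orbital variety define a standard tableau. This gives a bijection from the orbital varieties of $\cO_\lambda$ to the standard tableaux of shape $\lambda$ \cite{Sp}. Let $f_\lambda$ be their number.

For $w\in S_n$, the closure of $B.(\fn\cap w\fn w^{-1})$ is the closure of an orbital variety $\cV_w$. Each orbital variety of $\cO_\lambda$ comes from exactly $f_\lambda$ permutations \cite{St}.

\subsubsection{}\label{1.1.3}

Let $P\supset B$ be a parabolic subgroup. Let $R$ be its block diagonal Levi factor, $\fr$ the Lie algebra of $R$, and $\fm$ the nilradical of the Lie algebra of $P$. By Richardson's theorem $P$ has a dense orbit in $\fm$, and $\fm$ is an orbital variety closure, called a Richardson component. A \emph{hypersurface orbital variety} is one whose closure is a hypersurface in some $\fm$. These closures are the zero sets of the generators of $\C[\fm]^{[P,P]}$ \cite[2.3.4]{FJ}.

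\subsection{The Defect}\label{1.2}

\subsubsection{}\label{1.2.1}

\textbf{Definition.} Let $Z\subset\fn$ be closed. The \emph{defect} of $Z$ at $x\in Z$ is
$$\delta_x(Z):=\tfrac12\dim G.x-\dim_x(Z\cap G.x)\geq 0 .$$
We call $Z$ \emph{pure} if its defect vanishes at every point.

\medskip

One has $\delta_x(Z)=0$ exactly when $x$ lies on an orbital variety contained in $Z$. So $Z$ is pure if and only if it is a union of orbital varieties. The same definitions apply to $R$ in place of $G$, and the defect of a product is the sum of the defects of its factors.

\subsubsection{}\label{1.2.2}

Melnikov \cite[1.2]{M4} proposed the following.

\begin{conj} In $\mathfrak{sl}(n)$ every orbital variety closure is pure.
\end{conj}

This would reduce the description of these closures to that of a partial order on standard tableaux. She showed that the statement fails in all other simple types \cite[3.5]{M4}. In type $A$ she verified it for $n\leq 6$, for Richardson components \cite{M2} and for orbits of square zero \cite{M3}. She also proved the following, which we use in \ref{5.2} (see \cite[4.1.8]{M1} or \cite[3.6]{M4}).

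\medskip

$(*)$. If $\cV$ is an orbital variety of $\cO$ and $\cO'\subset\ov\cO$, then $\ov\cV$ contains an orbital variety of $\cO'$.

\medskip

Thus the conjecture amounts to the equidimensionality of $\ov\cV\cap\cO'$.

\subsubsection{}\label{1.2.3}

Our results are collected in Theorem \ref{6.1}. Sections \ref{2} and \ref{3} prove the conjecture for two Jordan blocks and for hypersurface orbital varieties. Section \ref{4} constructs the counterexamples, and needs only \ref{2.1} from those two sections. Section \ref{5} shows how large and how frequent the defect is.

\subsection{Two Constraints}\label{1.3}

\subsubsection{}\label{1.3.1}

Let $Z\subset\fm$ be closed and $P$ stable, and take $x\in Z$. The part of $G\times_PZ$ over $G.x$ is a homogeneous bundle over both $G/P$ and $G.x$. Hence the fibre of $G\times_PZ\to\fg$ has local dimension at $[1,x]$ equal to
\begin{equation}\label{e1}
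\dim\fm-\tfrac12\dim G.x-\delta_x(Z).
\end{equation}

\begin{lemma} Let $\cV$ be an orbital variety of $\cO$ and let $x\in\ov\cV$. If $G.x$ has codimension $2k$ in $\ov\cO$, then $\delta_x(\ov\cV)\leq k$.
\end{lemma}

\begin{proof} The variety $G\times_B\ov\cV$ is irreducible. So the local fibre dimension \eqref{e1} is at least its generic value, which is $\dim\fn-\frac12\dim\cO$.
\end{proof}

\subsubsection{}\label{1.3.2}

The next observation is not needed later, but it explains why we look for a tangency.

\begin{lemma} Let $W$ be a component of $\ov\cV\cap\cO'$. If the scheme-theoretic intersection of $\ov\cV$ and $\ov{\cO'}$ is generically reduced along $W$, then $W$ is an orbital variety.
\end{lemma}

\begin{proof} The ideal of $\ov\cV$ in $\C[\fg]$ is closed under the Poisson bracket, and that of $\ov{\cO'}$ is a Poisson ideal. So their sum is closed under the bracket. By hypothesis the differentials of its elements span the conormal space of $W$ at a general point. Thus $W$ is coisotropic in $\cO'$, and $\dim W\geq\frac12\dim\cO'$.
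\end{proof}

\section{Spaltenstein's Theorem and its Consequences}\label{2}

\subsection{Spaltenstein's Theorem}\label{2.1}

Spaltenstein \cite{Sp} proved that a non-empty fibre of $G\times_P\fm\to\fg$ over $x$ is equidimensional of dimension $\dim\fm-\frac12\dim G.x$. By \eqref{e1} this says that \emph{$\fm$ is pure}.

\subsection{Induction}\label{2.2}

Let $\pr:\fr\oplus\fm\to\fr$ be the projection. The following is known (see \cite{H}) and we include the short proof.

\begin{lemma} Let $y\in\fr$ be nilpotent and let $\cO$ be a nilpotent $G$ orbit. Then $(y+\fm)\cap\cO$ is empty or equidimensional of dimension $\frac12(\dim\cO-\dim R.y)$.
\end{lemma}

\begin{proof} In type $A$ every nilpotent element is a Richardson element. Choose a parabolic subgroup $P_1$ of $R$, with nilradical $\fm_1$, such that $P_1.y$ is open in $\fm_1$. Then $\dim\fm_1=\frac12\dim R.y$. By \ref{2.1} every component of $(\fm_1+\fm)\cap\cO$ has dimension $\frac12\dim\cO$. The open subset over $P_1.y$ is a homogeneous bundle with fibre $(y+\fm)\cap\cO$.
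\end{proof}

\begin{cor} If $Z\subset\fn\cap\fr$ is pure for $R$, then $Z+\fm$ is pure for $G$.
\end{cor}

\begin{proof} The map $(R.y+\fm)\cap\cO\to R.y$ is a homogeneous bundle. By the lemma, its restriction to $Z\cap R.y$ is empty or equidimensional of dimension $\frac12\dim\cO$. These restrictions cover $(Z+\fm)\cap\cO$.
\end{proof}

\subsection{Restriction}\label{2.3}

Let $Z\subset\fn$ be closed and $B$ stable. A one-parameter subgroup of the centre of $R$ contracts $x$ to $\pr x$. Hence $\pr Z=Z\cap\fr$, and this set is closed. Melnikov \cite[3.5]{M4} used this projection to transport her examples from types $B_2$ and $D_4$. In type $A$ it preserves the defect exactly.

\begin{prop} For $y\in\pr Z$ one has $\delta_y(Z)=\delta_y(\pr Z)$, the right hand side being computed for $R$.
\end{prop}

\begin{proof} Set $\cO=G.y$ and $e=\frac12(\dim\cO-\dim R.y)$. We must show that
$$\dim_y(Z\cap\cO)=\dim_y(\pr Z\cap R.y)+e.$$

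Let $x\in Z\cap\cO$ be close to $y$, and set $y'=\pr x$. For every $k$, each diagonal block of $y'^k$ has rank at least that of the same block of $y^k$. Yet $\rk y'^k\leq\rk x^k=\rk y^k$. So all these ranks agree and $y'\in R.y$. Lemma \ref{2.2} now gives the inequality $\leq$.

Conversely take $y'\in R.y$, and let $\fm^-$ be the opposite nilradical. One has $[\fg,y']=[\fm^-,y']\oplus[\fr,y']\oplus[\fm,y']$. The outer summands have equal dimension, since $\fm$ and $\fm^-$ are dual $\fr$ modules. Hence
\begin{equation}\label{e2}
\dim(\exp\fm).y'=e .
\end{equation}
So if $W$ is a component of $\pr Z\cap R.y$ through $y$, then $(\exp\fm).W$ is an irreducible subset of $Z\cap\cO$ through $y$, of dimension $\dim W+e$.
\end{proof}

\subsection{Two Jordan Blocks}\label{2.4}

\begin{prop} If $\lambda$ has at most two parts, then every orbital variety of $\cO_\lambda$ has pure closure.
\end{prop}

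\begin{proof} Encode a tableau with at most two rows by the word whose $i^{th}$ letter is the row containing $i$. Let $Z_u$ be the orbital variety closure with word $u$. Every word is a concatenation of words of the forms $1$ and $1u2$, where $u$ is the word of a tableau of shape $(m,m)$ with $m\geq0$. We use induction on the length. The varieties $Z_1$ and $Z_{12}$ are zero, so are pure.

Induction of nilpotent orbits adds partitions row by row \cite[7.2]{CM}, and $b(\lambda)$ is additive. Applying this to each upper left corner gives $Z_{uu'}=(Z_u\times Z_{u'})+\fm$. By Corollary \ref{2.2}, concatenation preserves purity.

It remains to treat $1u2$ with $m\geq1$. Consider the matrices
$$x=\begin{pmatrix}0&\xi&c\\0&y&v\\0&0&0\end{pmatrix},\qquad y\in Z_u,$$
with diagonal blocks of sizes $1,2m,1$. They form a pure set by Corollary \ref{2.2}. The subset $Z$ on which $x^{m+1}=0$ is again pure, because this condition depends only on the orbit of $x$. We show that $Z=Z_{1u2}$.

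Since $y^m=0$, the set $Z$ is cut out by the single equation $\xi y^{m-1}v=0$. So its components have codimension $m+1$ in $\fn$. Over the open set where $y$ has type $(m,m)$, the fibres of $Z\to Z_u$ are irreducible quadrics. The fibres remain hypersurfaces as long as $y^{m-1}\neq0$. If $y^{m-1}=0$, the Jordan type $\lambda$ of $y$ satisfies $b(\lambda)\geq m+3$, so such $y$ have codimension at least $3$ in $Z_u$. It follows that $Z$ is irreducible.

As $Z\subset\ov\cO_{(m+1,m+1)}$ has codimension $m+1$ in $\fn$, it is an orbital variety closure of shape $(m+1,m+1)$. Deleting the last row and column maps it onto $Z_{1u}$. Hence its word is $1u2$.
\end{proof}

\section{Hypersurface Orbital Varieties}\label{3}

\subsection{The Invariants as Sections}\label{3.1}

Let the blocks of $R$ have sizes $n_1,\ldots,n_\ell$. Identify $G\times_P\fm$ with the variety of pairs $(V_\bullet,x)$, where $V_\bullet$ is a flag with $\dim V_k/V_{k-1}=n_k$ and $xV_k\subset V_{k-1}$. Let $D_k$ be the line bundle $\det(V_k/V_{k-1})$.

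Call $i<j$ \emph{neighbouring} if $n_i=n_j$ and $n_k\neq n_i$ for $i<k<j$. The closure of a hypersurface orbital variety in $\fm$ is the zero set of the Benlolo--Sanderson invariant of a neighbouring pair \cite{BS,JM}, \cite[4.1.2]{FJ}. We need only its weight, given in \cite[4.6]{FJ}. This says that it is a $G$ invariant section of $\Hom(D_j,D_i)$.

\subsection{Purity}\label{3.2}

\begin{prop} Let $i<j$ be neighbouring, and let $f$ be a non-zero $G$ invariant section of $\Hom(D_j,D_i)$. Then the zero set $Z$ of $f$ in $\fm$ is pure.
\end{prop}

\begin{proof} Set $a=n_{j-1}$ and $a'=n_j$. Let $y$ be the square zero endomorphism which $x$ induces on $T:=V_j/V_{j-2}$. Let $Z_0\subset\fm$ be the closed set where $\rk y<\min(a,a')$. This condition depends only on the orbit of $y$, so $Z_0$ is pure by \ref{2.1} and Corollary \ref{2.2}.

We use induction on $j-i$. If $j=i+1$, then by Richardson's theorem $f$ is proportional to the determinant of $x:V_j/V_{j-1}\to V_i/V_{i-1}$, and $Z=Z_0$. Assume now that $j>i+1$, so that $a\neq a'$.

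We claim that $Z_0\subset Z$. Fix $x\in Z_0$ and all members of the standard flag except $V_{j-1}$. The choices of $V_{j-1}$ correspond to the $a$ dimensional subspaces $S$ with $\im y\subset S\subset\Ker y$. They form a Grassmannian of positive dimension. On it $D_i$ is trivial and $D_j=\det(T/S)$ is ample, so $f$ vanishes. This proves the claim. Hence $Z$ has defect zero at all points of $Z_0$.

Let $\widetilde\fm$ be the nilradical obtained by exchanging $n_{j-1}$ and $n_j$, with parabolic $\widetilde P$ and line bundles $\widetilde D_k$. Where $y$ has rank $\min(a,a')$, the subspace $S$ is one of $\im y$, $\Ker y$. Replacing it by the other gives a $G$ isomorphism, over $\fg$, between open subsets of $G\times_P\fm$ and $G\times_{\widetilde P}\widetilde\fm$. (This is the familiar stratified Mukai flop.) Their complements have codimension $|a-a'|+1\geq2$.

The isomorphism identifies $D_j$ with $\widetilde D_{j-1}$, because $T/\Ker y\cong\im y$ and $\det(T/\im y)\cong\det\Ker y$. So $f$ extends to a non-zero invariant section of $\Hom(\widetilde D_{j-1},\widetilde D_i)$. Its zero set is pure by induction. Since $\dim\widetilde\fm=\dim\fm$, formula \eqref{e1} shows that $Z$ has defect zero off $Z_0$ as well.
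\end{proof}

\section{Construction of Orbital Varieties with a Defect}\label{4}

We describe nilpotent matrices by lattices, following Lusztig \cite{L}, and view flags stable under a nilpotent matrix as polygons of lattices, as in \cite{FKK,H}.

\subsection{Chains of Lattices}\label{4.1}

Set $U=\C^d$ and $\Lambda=U[[z]]$. A lattice is a free $\C[[z]]$ submodule of rank $d$ in $U((z))$. A \emph{chain} is a descending sequence of lattices $M\supset\cdots\supset M'$ whose successive quotients are killed by $z$. Its \emph{type} is the Jordan type of $z$ on $M/M'$.

Fix the dimensions of the successive quotients, let $N$ be their sum, and fix a lattice $M^\circ$. Let $\cS$ be the projective variety of chains with $M=M^\circ$. For $S\subset\cS$, let $S_\lambda$ be the subset of chains of type $\lambda$. Let $\fm\subset\mathfrak{gl}(N)$ be the nilradical whose block sizes are the given dimensions, read from $M'$ up to $M$.

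\begin{lemma} Let $S$ be the closure in $\cS$ of an irreducible component of $\cS_\nu$. There is an orbital variety $\cV$ of $\cO_\nu$ with the following property. For every chain $\mathbf c\in S_\mu$ there exists $x\in\ov\cV\cap\cO_\mu$ such that
$$\dim\cV-\dim_x(\ov\cV\cap\cO_\mu)=\dim S-\dim_{\mathbf c}S_\mu .$$
\end{lemma}

\begin{proof} Let $\widehat\cS$ be the variety of pairs $(x,\rho)$, where $x\in\fm$ and $\rho:M^\circ\to\C^N$ is a surjection of $\C[[z]]$ modules, with $z$ acting on $\C^N$ by $x$. It is open in $\fm\times\Hom(\C^d,\C^N)$. It projects onto the open set $\fm^\circ\subset\fm$ of elements with at most $d$ Jordan blocks, and $\Aut M^\circ$ is transitive on the fibres. Pulling back the standard flag by $\rho$ makes $\widehat\cS$ a principal $P$ bundle over $\cS$.

Both maps are smooth with irreducible fibres, and they match Jordan types with types. The connected group $\Aut M^\circ$ preserves $S$. So the inverse image of $S$ is the inverse image of a closed subset of $\fm^\circ$. This subset is the closure in $\fm^\circ$ of a component $\cV$ of $\fm\cap\cO_\nu$, and $\cV$ is an orbital variety by \ref{2.1}. Smooth maps preserve the differences of dimensions in the statement.
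\end{proof}

\subsection{Polygons}\label{4.2}

\subsubsection{}\label{4.2.1}

Fix $r\geq3$ and let $\Xi$ be a product of $r$ partial flag varieties of $U$, none of them a point. Write its points as $F=(F_1,\ldots,F_r)$, with $U=F_i^0\supsetneq F_i^1\supsetneq\cdots\supsetneq0$. Through the trace form, a cotangent vector at $F$ is a tuple $(t_1,\ldots,t_r)$ of endomorphisms of $U$ with $t_iF_i^j\subset F_i^{j+1}$. Set
$$\cC:=\{(F,t)\in T^*\Xi\ :\ (z-t_1)(z-t_2)\cdots(z-t_r)=z^r\}.$$

A \emph{polygon} is a chain from a lattice $L_0$ to $z^rL_0$ whose successive quotients have the dimensions of those of $F_1$, then of $F_2$, and so on. Let $L_i$ be its member of colength $id$ in $L_0$. Two polygons, or two chains, are \emph{isomorphic} if an element of $GL(U((z)))$ carries one to the other.

Let $\cB$ be the variety of polygons with $L_0=\Lambda$. It is a fibre as in \ref{2.1}, over the operator $z$ on $\Lambda/z^r\Lambda$. So it is equidimensional of dimension $\frac12(rd^2-\sum_k n_k^2)=\dim\Xi$, where the $n_k$ are the dimensions of the successive quotients.

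\subsubsection{}\label{4.2.2}

The next lemma is a form of the classical correspondence between invariant subspaces and factorisations of monic matrix polynomials \cite{GLR}. For $(F,t)\in\cC$ put $g_i=(z-t_1)\cdots(z-t_i)$ and $g_0=1$.

\begin{lemma} The lattices
\begin{equation}\label{e3}
g_{i-1}\bigl(F_i^j+(z-t_i)\Lambda\bigr)
\end{equation}
form a polygon. This identifies $\cC$ with an open subset of $\cB$.
\end{lemma}

\begin{proof} Since $t_i$ is nilpotent, $\Lambda/(z-t_i)\Lambda\cong U$, with $z$ acting by $t_i$. So \eqref{e3} is a polygon with $L_i=g_i\Lambda$. It lies in the open subset of $\cB$ where each $L_i$ is a complement to the space $U[z]_{<i}$ of polynomials of degree less than $i$.

Conversely take a polygon in this open subset. For $u\in U$, let $g_iu$ be the unique element of $L_i$ in $z^iu+U[z]_{<i}$. This defines a monic matrix polynomial $g_i$ of degree $i$, which depends regularly on the polygon. Comparing codimensions gives $g_iU[z]=L_i\cap U[z]$. Hence $g_i=g_{i-1}(z-t_i)$ for a unique $t_i\in\End U$, and $g_r=z^r$. Now $g_{i-1}$ identifies $U$ with $L_{i-1}/L_i$ and $t_i$ with $z$. The intermediate lattices define a flag $F_i$ lowered by $t_i$. The two constructions are mutually inverse.
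\end{proof}

\subsubsection{}\label{4.2.3}

Let $A$ be the largest proper member of $F_1$ and $A'$ the smallest non-zero member of $F_r$. Let $a,a'$ be their dimensions. \emph{From now on assume that $a+a'=d$.}

Deleting $L_0$ and $z^rL_0$ from a polygon leaves a chain $M\supset\cdots\supset M'$, which we call its \emph{inner chain}. For the polygon \eqref{e3}, the relations $\im t_1\subset A$, $t_rA'=0$ and $g_{r-1}=z^r(z-t_r)^{-1}$ give
\begin{equation}\label{e4}
M=A+z\Lambda,\qquad M'=z^{r-1}(A'+z\Lambda).
\end{equation}

For any polygon put $M^*=z^{1-r}M'$ and $c=\dim\,(M\cap M^*)/zL_0$. On $\cC$ one has $c=\dim A\cap A'$. A basis of $L_0$ adapted to $M$ and $M^*$ shows that the inner chain has type $(r^{a-c},(r-1)^{2c},(r-2)^{a'-c})$, where exponents denote multiplicities. For $c=0$ and $c=1$ these types are
$$\nu:=(r^a,(r-2)^{a'}),\qquad\mu:=(r^{a-1},(r-1)^2,(r-2)^{a'-1}).$$
The orbit $\cO_\mu$ has codimension $2$ in $\ov\cO_\nu$.

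Suppose conversely that a chain of the above type is given. The lattices $L_0$ which complete it to a polygon are those with
\begin{equation}\label{e5}
M+M^*\subset L_0\subset z^{-1}(M\cap M^*),\qquad\dim L_0/M=a'.
\end{equation}
Use a basis of $M$ adapted to $M'$. One finds that $z^{-1}(M\cap M^*)/(M+M^*)$ has dimension $2c$ and is killed by $z$, and that $L_0$ is given by an arbitrary $c$ dimensional subspace of it. So \emph{a chain of type $\nu$ has exactly one completion, and the completions of a chain of type $\mu$ form a projective line.}

\subsubsection{}\label{4.2.4}

To apply \ref{4.1} we must fix $M$ rather than $L_0$. Choose a lattice $M^\circ$ between $z\Lambda$ and $\Lambda$ with $\dim M^\circ/z\Lambda=a$. Let $\cB'$ be the projective variety of polygons with $M=M^\circ$. Taking the inner chain defines a proper map $q:\cB'\to\cS$.

Recording $M$ makes $\cB$ a homogeneous bundle, for $\Aut\Lambda$, over a Grassmannian of dimension $aa'$. Recording $L_0$ does the same for $\cB'$ and $\Aut M^\circ$. In both cases the fibre is $\cB\cap\cB'$ and the stabiliser is the connected group $\Aut\Lambda\cap\Aut M^\circ$.

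Consequently, passing to isomorphic polygons gives a bijection $X\mapsto X'$ from the $\Aut\Lambda$ stable subsets of $\cB$ to the $\Aut M^\circ$ stable subsets of $\cB'$. It preserves open and closed inclusions, irreducible components, and local dimensions.

\subsection{Tangency}\label{4.3}

\subsubsection{}\label{4.3.1}

Let $H\subset\Xi$ be the irreducible hypersurface where $A\cap A'\neq0$. It is cut out by the determinant of the natural map $A'\to U/A$.

Suppose that $A\cap A'=\C v$ is a line. Choose $\varphi\in U^*$ with kernel $A+A'$, and set $\tau=v\otimes\varphi\in\End U$. Note that $\tau^2=0$. Move $F_1$ and $F_r$ infinitesimally by $\xi_1,\xi_r\in\End U$. Up to a non-zero factor, the determinant changes by $\varphi((\xi_1-\xi_r)v)$. So its differential is non-zero, and the conormal line of $H$ is spanned by
\begin{equation}\label{e6}
(\tau,0,\ldots,0,-\tau).
\end{equation}
For $s\in\C$, the multiple of \eqref{e6} by $s$ lies in $\cC$. Let $p(F,s)$ be the corresponding polygon.

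\begin{lemma} The inner chains of the polygons $p(F,s)$, $s\in\C$, are isomorphic to one another. Every polygon whose inner chain is isomorphic to these is itself isomorphic to some $p(F,s)$.
\end{lemma}

\begin{proof} Let $\mathbf c$ be the inner chain of $p(F,0)$. Its members have the form $z^{i-1}(F_i^j+z\Lambda)$. Put $\gamma=1-s\tau z^{-1}$. For $p(F,s)$ one has $g_i=z^i\gamma$ when $0<i<r$.

We check from \eqref{e3} that the inner chain of $p(F,s)$ is $\gamma\mathbf c$. This is immediate for the members with $1<i<r$. For $i=1$, the subspaces $F_1^j$ which occur lie in $A\subset\Ker\tau$, so
$$F_1^j+(z-s\tau)\Lambda=\gamma(F_1^j+z\Lambda).$$
For $i=r$, the subspaces $F_r^j$ which occur contain $A'\supset\im\tau$, so $F_r^j+(z+s\tau)\Lambda=F_r^j+z\Lambda$. This proves the first assertion.

For $\mathbf c$, the two bounds in \eqref{e5} are $\Ker\varphi+z\Lambda$ and $\Lambda+\C z^{-1}v$. Choose $u\in U$ with $\varphi(u)=1$. The completions of $\mathbf c$ correspond to the lines in the plane with basis $u,z^{-1}v$. The completion $\gamma^{-1}p(F,s)$ begins with the lattice $(1+s\tau z^{-1})\Lambda$, so it corresponds to the line through $u+sz^{-1}v$.

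This accounts for every line except $\C z^{-1}v$. Choose $\psi\in\End U$ with $\psi v=u$. The automorphism $1+z\psi$ fixes every member of $\mathbf c$, since each lies between $z^i\Lambda$ and $z^{i-1}\Lambda$ for some $i$. It sends $z^{-1}v$ to $u+z^{-1}v$. So the remaining completion is isomorphic to $p(F,1)$.
\end{proof}

\subsubsection{}\label{4.3.2}

For an irreducible closed subvariety $Y\subset\Xi$, let $N_Y\subset T^*\Xi$ be the closure of the conormal bundle of its smooth locus. It is irreducible of dimension $\dim\Xi$.

\begin{prop} Let $Y\neq H$ be an irreducible hypersurface in $\Xi$ with the following properties.

\medskip

$(P_1)$. $N_Y\subset\cC$.

$(P_2)$. There is a non-empty open subset $\Sigma$ of $Y\cap H$, at each point of which $\dim A\cap A'=1$ and $Y$ is smooth and tangent to $H$.

\medskip

Then some orbital variety $\cV$ of $\cO_\nu$ satisfies $\delta_x(\ov\cV)=1$ at a point $x\in\ov\cV\cap\cO_\mu$.
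\end{prop}

\begin{proof} Set $e=\dim\Xi$. By $(P_1)$ and Lemma \ref{4.2.2}, the closure $X$ of $N_Y$ in $\cB$ is an irreducible component of $\cB$, and $X\cap\cC=N_Y$. Being a component, $X$ is stable under $\Aut\Lambda$. Let $X'$ be the corresponding component of $\cB'$, and set $S=q(X')$. Then $S$ is closed in $\cS$.

The set $q^{-1}(\cS_\nu)$, defined by $c=0$, is open in $\cB'$. It meets $X'$ because $Y\neq H$. By \ref{4.2.3} the proper map $q$ is bijective over $\cS_\nu$, hence a homeomorphism there. So $S$ is the closure of a component of $\cS_\nu$, and $\dim S=e$.

Let $X_\mu\subset X$ and $X'_\mu\subset X'$ be the subsets where $c=1$. By \eqref{e4}, $X_\mu\cap\cC$ is the part of $N_Y$ over the locus $\dim A\cap A'=1$. So the part $N_Y|_\Sigma$ over $\Sigma$ is open in $X_\mu$. By $(P_2)$ and \eqref{e6},
$$N_Y|_\Sigma=\{p(F,s):F\in\Sigma,\ s\in\C\}.$$
This is a line bundle over $\Sigma$, so is equidimensional of dimension $e-1$. Therefore $W:=(\Aut\Lambda).N_Y|_\Sigma$ is open in $X_\mu$ and equidimensional of dimension $e-1$. By \ref{4.2.4} the same holds for $W'\subset X'_\mu$.

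By Lemma \ref{4.3.1}, $W'$ is a union of whole fibres of $q$, each of which is a projective line. Hence $q(W')$ has dimension $e-2$. Moreover it is the complement in $S_\mu$ of $q(X'_\mu\setminus W')$. The latter is closed, since $q:X'_\mu\to S_\mu$ is proper. So $q(W')$ is \emph{open} in $S_\mu$, and $\dim_{\mathbf c}S_\mu=e-2$ for some chain $\mathbf c$.

Lemma \ref{4.1} now gives $\cV$ and $x$ with $\dim_x(\ov\cV\cap\cO_\mu)=\dim\cV-2$. Yet $\frac12\dim\cO_\mu=\dim\cV-1$.
\end{proof}

\subsection{Discriminants}\label{4.4}

\subsubsection{}\label{4.4.1}

Consider subspaces $K_1,\ldots,K_m$ of codimension $2$ and $E_1,\ldots,E_m$ of dimension $2$ in $U$, with $K_{m+1}=K_1$. We arrange them into flags in one of two ways.

\medskip

\textbf{Case I.} $r=2m$, and the flags are the single subspaces $K_1,E_1,K_2,E_2,\ldots,K_m,E_m$, in this order.

\textbf{Case II.} $d=6$ and $m=r=3$, and the flags are $K_1\supset E_2$, $K_3\supset E_1$, $K_2\supset E_3$, in this order.

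\medskip

In both cases $A=K_1$ and $A'=E_m$. Let $\alpha_i:E_i\to U/K_i$ and $\beta_i:E_i\to U/K_{i+1}$ be the natural maps. Let $\Xi^\circ\subset\Xi$ be the open set where all of them, except possibly $\beta_m$, are invertible. On $\Xi^\circ$ define
$$h:=\beta_m\alpha_m^{-1}\cdots\beta_1\alpha_1^{-1}\in\End(U/K_1),\qquad\Delta:=(\tr h)^2-4\det h .$$
Locally $\det h$ is a unit times $\det\beta_m$, which is the equation of $H$. Also $\dim A\cap A'=\dim\Ker h$.

\subsubsection{}\label{4.4.2}

\begin{lemma} At a point of $\Xi^\circ$ where $\Delta=0$ and $h$ is invertible but not scalar, every multiple of $d\Delta$ lies in $\cC$.
\end{lemma}

\begin{proof} Write $h=\lambda+e\otimes\varepsilon$, with $\lambda\in\C^*$, $e\in U/K_1$, $\varepsilon\in K_1^\perp$ and $\varepsilon(e)=0$. Since $\Delta=2\tr(h^2)-(\tr h)^2$, we have
$$d\Delta=4\tr((h-\lambda)\,dh)=4\,\varepsilon(dh\cdot e).$$

Transport $e$ forwards and $\varepsilon$ backwards. That is, define $v_i\in E_i$ and $\varphi_i\in K_i^\perp$ by
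$$v_1=\alpha_1^{-1}e,\quad v_{i+1}=\alpha_{i+1}^{-1}\beta_iv_i,\qquad\varphi_{m+1}=\varepsilon,\quad\varphi_i=\varphi_{i+1}\beta_i\alpha_i^{-1}.$$
Then $\varphi_1=\lambda\varphi_{m+1}$, and for $1\leq i\leq m$,
\begin{equation}\label{e7}
\varphi_i(v_i)=\varphi_{i+1}(v_i)=\varepsilon(he)=0 .
\end{equation}

Move $E_i$ infinitesimally by $\xi_i\in\End U$ and $K_i$ by $\eta_i\in\End U$, with $\eta_{m+1}=\eta_1$. Use these motions to identify the moving spaces with the fixed ones. Then $\alpha_i$ and $\beta_i$ change by the maps induced by $\xi_i-\eta_i$ and $\xi_i-\eta_{i+1}$. Hence
$$\tfrac14d\Delta=\sum_{i=1}^m\Bigl(\varphi_{i+1}\bigl((\xi_i-\eta_{i+1})v_i\bigr)-\varphi_i\bigl((\xi_i-\eta_i)v_i\bigr)\Bigr).$$
Take $s\in\C$, and put $u_{2i-1}=s\,v_i\otimes\varphi_i$, $u_{2i}=s\,v_i\otimes\varphi_{i+1}$ and $u_0=u_{2m}$. The formula says that the components of $\frac s4d\Delta$ at $K_1,E_1,\ldots,K_m,E_m$ are the differences $u_k-u_{k-1}$, for $k=1,\ldots,2m$.

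In Case I we thus have $t_k=u_k-u_{k-1}$. By \eqref{e7}, $u_{k-1}^2=u_{k-1}u_k=0$. So
$$(z-u_{k-1})(z-t_k)=z(z-u_k).$$
Multiplying out gives $(z-u_0)(z-t_1)\cdots(z-t_r)=z^r(z-u_0)$, and we may cancel $z-u_0$.

In Case II, each $t_k$ is the sum of the two differences attached to the members of $F_k$. So $t_1+t_2+t_3=0$. Moreover $E_{i+1}\subset K_i$, with indices modulo $3$. Together with \eqref{e7} this gives $\varphi_i(v_j)=0$ for all $i,j$. Hence all products $t_kt_l$ vanish, and $(z-t_1)(z-t_2)(z-t_3)=z^3$.
\end{proof}

\subsubsection{}\label{4.4.3}

\begin{lemma} Suppose that $h$ is nilpotent and non-zero at some $F^\circ\in\Xi^\circ$. Suppose also that $\det h=0\neq\tr h$ at some other point of $\Xi^\circ$. Let $Y$ be the closure in $\Xi$ of a component of $\{\Delta=0\}$ through $F^\circ$. Then $Y$ satisfies the hypotheses of Proposition \ref{4.3.2}.
\end{lemma}

\begin{proof} By the second assumption $\Delta$ does not vanish on $H\cap\Xi^\circ$. So $Y$ is a hypersurface different from $H$.

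Let $\Sigma$ be the subset of $Y\cap H\cap\Xi^\circ$ where $h\neq0$. It is open in $Y\cap H$ and contains $F^\circ$. On $\Sigma$ we have $\det h=\Delta=0$, so $\tr h=0$ and $\rk h=1$. Hence $d\Delta=-4\,d(\det h)$ there, and this is non-zero by \ref{4.3.1}. This proves $(P_2)$.

At a general point of $Y$, the map $h$ is invertible because $Y\neq H$. It is not scalar and $d\Delta\neq0$, because these open conditions hold at $F^\circ$. By Lemma \ref{4.4.2} the conormal line at such a point lies in $\cC$. Since $\cC$ is closed, $(P_1)$ follows.
\end{proof}

\subsection{The Examples}\label{4.5}

We verify the two assumptions of Lemma \ref{4.4.3} in three situations. Below, $C$ is an arbitrary $2\times2$ matrix.

\medskip

\textbf{Example 1.} Take Case I with $d=4$ and $m=2$. Write vectors as $(x_1,x_2)$ with $x_i\in\C^2$. For
$$K_1=\{x_1=0\},\quad E_1=\{x_1=x_2\},\quad K_2=\{x_2=0\},\quad E_2=\{x_1=Cx_2\}$$
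one finds $h=C$.

\medskip

\textbf{Example 2.} Take Case I with $d=3$ and $m=3$. Let $K_i$ be the $i^{th}$ coordinate axis, and for $b,c\in\C$ let
$$E_1=\{x_1+x_2=0\},\quad E_2=\{x_2+x_3=0\},\quad E_3=\{bx_1+cx_2+x_3=0\}.$$
The class $(x_2,x_3)\in U/K_1$ is carried successively to $(-x_2,x_2,x_3)\in E_1$, to $(-x_2,-x_3,x_3)\in E_2$ and to $(-x_2,-x_3,bx_2+cx_3)\in E_3$. So
$$h=\begin{pmatrix}0&-1\\ b&c\end{pmatrix}.$$
Take $(b,c)=(0,0)$ and $(0,1)$. For $m>3$, repeat the pair $K_1,E_1$ at the beginning of the sequence. This does not change $h$.

\medskip

\textbf{Example 3.} Take Case II. Write vectors as $(x_1,x_2,x_3)$ with $x_i\in\C^2$, and let $E_i$ be the $i^{th}$ summand. For
$$K_1=\{x_1+Cx_3=0\},\quad K_2=\{x_1+x_2=0\},\quad K_3=\{x_2+x_3=0\}$$
the required inclusions hold and $h=C$.

\medskip

In each example $a=d-2$ and $a'=2$. Proposition \ref{4.3.2} gives the following.

\begin{cor} For each pair $(\nu,\mu)$ below, some orbital variety $\cV$ of $\cO_\nu$ has $\delta_x(\ov\cV)=1$ at a point $x\in\cO_\mu$.
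$$\begin{array}{c|c|c}
n&\nu&\mu\\ \hline
12&(4,4,2,2)&(4,3,3,2)\\
6m-4,\ m\geq3&(2m,2m-2,2m-2)&(2m-1,2m-1,2m-2)\\
14&(3,3,3,3,1,1)&(3,3,3,2,2,1)
\end{array}$$
\end{cor}

In the first line $\dim\cV=52$ and the orbital varieties of $\cO_\mu$ have dimension $51$, whilst $\ov\cV\cap\cO_\mu$ has a component of dimension $50$.

\medskip

\textbf{Remark.} A calculation of generic Jordan types, which we omit as it is not needed, shows that the tableau in Example 1 has rows $(1,3,5,7)$, $(2,4,9,11)$, $(6,8)$, $(10,12)$. This is the tableau $Q(y)$ in Williamson's reducible associated variety \cite{W}, which comes from the singularity of Kashiwara and Saito \cite{KS}. His result concerns two orbital varieties of the same orbit, rather than the boundary. Example 2 was suggested by the $\mathfrak{sl}(3)$ web of Khovanov and Kuperberg \cite{KK}.

\section{The Size of the Defect}\label{5}

\subsection{Inheritance}\label{5.1}

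By \ref{1.1.2} and \ref{2.3}, $\pr\ov\cV_w$ is the closure of $(B\cap R).(\fr\cap\fn\cap w\fn w^{-1})$. Thus
\begin{equation}\label{e8}
\pr\ov\cV_w=\ov\cV_{w_1}\times\cdots\times\ov\cV_{w_\ell},
\end{equation}
where $w_j^{-1}$ records the relative order of the values of $w^{-1}$ on the $j^{th}$ block (compare \cite[4.1.1]{M1}).

\begin{lemma} Suppose that $\cO_\nu$ has an orbital variety whose closure is not pure. Then so has $\cO_\lambda$, whenever the diagram of $\lambda$ contains that of $\nu$.
\end{lemma}

\begin{proof} Extend the tableau of the given orbital variety $\cV$ to a standard tableau of shape $\lambda$, and let $\cV'$ be the corresponding orbital variety. Take blocks of sizes $|\nu|,1,\ldots,1$. By \eqref{e8}, $\pr\ov{\cV'}$ is an orbital variety closure, and its tableau is that of $\cV$. Apply Proposition \ref{2.3}.
\end{proof}

\subsection{All Possible Defects}\label{5.2}

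\begin{prop} For each $k\geq1$ there exist an orbital variety $\cV$ of an orbit $\cO$, and an orbit $\cO'$ of codimension $2k$ in $\ov\cO$, such that the defect of $\ov\cV$ takes all the values $0,1,\ldots,k$ on $\ov\cV\cap\cO'$.
\end{prop}

\begin{proof} For $3\leq m\leq k+2$, let $\nu^m,\mu^m,\cV^m$ be given by the second line of Corollary \ref{4.5}. Let $R$ have blocks of sizes $6m-4$. Let $\nu$ be the partition formed by the parts of all the $\nu^m$, and define $\mu$ likewise. Set $\cO=\cO_\nu$ and $\cO'=\cO_\mu$.

All parts of $\nu$ are even, so its columns $2m-1$ and $2m$ have the same height, say $c_m$. In $\mu$ these heights become $c_m+1$ and $c_m-1$, for each of the $k$ values of $m$. The other columns are unchanged. By \ref{1.1.1}, $\cO'$ has codimension $2k$.

By \eqref{e2}, the irreducible subset $(\exp\fm).\prod_m\cV^m$ of $\cO\cap\fn$ has dimension $\frac12\dim\cO$. It is therefore dense in an orbital variety $\cV$, and $\pr\ov\cV=\prod_m\ov{\cV^m}$. Each $\ov{\cV^m}\cap\cO_{\mu^m}$ has a point of defect $1$, and by $(*)$ of \ref{1.2.2} a point of defect $0$. Choose one such point in each factor and apply Proposition \ref{2.3}.
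\end{proof}

\subsection{Most Orbital Varieties}\label{5.3}

\begin{prop} There exists $\kappa>0$ with the following property. For all large $n$, the proportion of orbital varieties of $\mathfrak{sl}(n)$ whose closure has no point of defect at least $\kappa n$ is at most $e^{-\kappa n}$.
\end{prop}

\begin{proof} Let $\cV^\circ$ be the orbital variety of Example 1. Set $k=\lfloor n/12\rfloor$ and $\epsilon=1/12!$. Let $R$ have $k$ blocks of size $12$, followed by blocks of size $1$. Call $\cV$ exceptional if fewer than $\epsilon k/2$ of the factors of $\pr\ov\cV$ equal $\ov{\cV^\circ}$. If $\cV$ is not exceptional, Proposition \ref{2.3} gives a point of defect at least $\epsilon k/2$.

Let $w$ be uniformly distributed in $S_n$. Then $w_1,\ldots,w_k$ in \eqref{e8} are independent and uniform in $S_{12}$. Each gives $\cV^\circ$ with probability at least $\epsilon$. By Hoeffding's inequality, the probability $\pi_n$ that $\cV_w$ is exceptional is at most $\exp(-\epsilon^2k/2)$.

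Let $a_\lambda\leq f_\lambda$ be the number of exceptional orbital varieties of $\cO_\lambda$, and let $p(n)$ be the number of partitions of $n$. By \ref{1.1.2} and the Cauchy--Schwarz inequality,
$$\Bigl(\sum_\lambda a_\lambda\Bigr)^2\leq p(n)\sum_\lambda a_\lambda f_\lambda=p(n)\,\pi_n\,n!\leq p(n)\,\pi_n\Bigl(\sum_\lambda f_\lambda\Bigr)^2,$$
where the last step uses $n!=\sum_\lambda f_\lambda^2$. So the exceptional proportion is at most $\sqrt{p(n)\pi_n}$. Since $\log p(n)=O(\sqrt n)$, the result follows.
\end{proof}

\section{The Main Theorem}\label{6}

\subsection{}\label{6.1}

All orbits below are nilpotent orbits in type $A$.

\begin{thm}\

(i) Suppose that the diagram of $\lambda$ contains one of
$$(4,4,2,2),\qquad(6,4,4),\qquad(3,3,3,3,1,1).$$
Then $\cO_\lambda$ has an orbital variety whose closure is not a union of orbital varieties. In particular Melnikov's conjecture fails in $\mathfrak{sl}(n)$ for every $n\geq12$. It fails for matrices with three Jordan blocks, and for matrices of cube zero.

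\medskip

(ii) Let $\cV$ be an orbital variety of $\cO$, and let $\cO'$ have codimension $2k$ in $\ov\cO$. Every irreducible component $W$ of $\ov\cV\cap\cO'$ satisfies
$$\tfrac12\dim\cO'-k\ \leq\ \dim W\ \leq\ \tfrac12\dim\cO'.$$
For every $k\geq1$ there is such a pair $\cV,\cO'$ for which all $k+1$ values occur.

\medskip

(iii) There exists $\kappa>0$ such that, for large $n$, all but a proportion at most $e^{-\kappa n}$ of the orbital varieties $\cV$ of $\mathfrak{sl}(n)$ have the following property. For some orbit $\cO'$, the intersection $\ov\cV\cap\cO'$ has a component of dimension at most $\frac12\dim\cO'-\kappa n$.

\medskip

(iv) The closure of a hypersurface orbital variety is a union of orbital varieties. So is the closure of every orbital variety of an orbit with at most two Jordan blocks.
\end{thm}

\begin{proof} Corollary \ref{4.5} and Lemma \ref{5.1} give (i). The dimensions of the components of a variety are exactly its local dimensions. So (ii) follows from Lemma \ref{1.3.1} and Proposition \ref{5.2}, and (iii) from Proposition \ref{5.3}. Propositions \ref{3.2} and \ref{2.4} give (iv).
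\end{proof}

\subsection{}\label{6.2}

By (iv) and Melnikov's theorem for square zero \cite{M3}, three is both the least number of Jordan blocks and the least order of nilpotency for which the conjecture fails. We have not determined whether $12$ is the least value of $n$, nor the full list of Jordan types which admit a counterexample.

\section{Index of Notation}\label{7}

Each symbol is listed with the place where it is defined.

\medskip

\noindent\begin{tabular}{ll}
\ref{1.1.1} & $G,\ B,\ \fg,\ \fn,\ \cO_\lambda,\ b(\lambda)$\\
\ref{1.1.2} & $f_\lambda,\ \cV_w$\\
\ref{1.1.3} & $P,\ R,\ \fr,\ \fm$\\
\ref{1.2.1} & $\delta_x(Z)$\\
\ref{2.2} & $\pr$\\
\ref{4.1} & $U,\ \Lambda,\ \cS,\ S_\lambda$\\
\ref{4.2.1} & $\Xi,\ \cC,\ \cB,\ L_i$\\
\ref{4.2.3} & $A,\ A',\ M^*,\ \nu,\ \mu$\\
\ref{4.2.4} & $\cB',\ q$\\
\ref{4.3} & $H,\ p(F,s),\ N_Y,\ \Sigma$\\
\ref{4.4.1} & $K_i,\ E_i,\ \Xi^\circ,\ h,\ \Delta$
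\end{tabular}

\end{document}
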